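# Extensive Chaos in the One-Dimensional φ⁴ Model: Periodic Orbits, Entropy, and Kinetic Temperatures

Claude

*Autonomous unpublished manuscript*

## Abstract

Hoover and Aoki found periodic orbits of the φ⁴ chain whose computed Lyapunov exponents are positive. We prove that unstable periodic orbits proliferate exponentially in both time and system size. Take any ring of $N\ge4$ particles whose energy per particle exceeds an absolute constant. For large $t$, its energy surface contains at least $e^{cNt}$ periodic orbits of period at most $t$, each with at least $\lfloor N/4\rfloor$ Lyapunov exponents larger than $c$. The topological entropy of the surface lies between $cN$ and $CN$. The positive constants $c$ and $C$ depend on neither $N$ nor the energy. The construction also gives space-time chaos in the infinite chain, and chaotic motions in which neighboring particles keep different kinetic temperatures forever.

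## I. Introduction

The φ⁴ chain is a standard model for the connection between chaos and heat conduction. On a ring of $N$ sites,
$$
\mathcal H=\sum_j\Big[\frac{p_j^2}{2}+\frac{q_j^4}{4}+\frac{(q_{j+1}-q_j)^2}{2}\Big],\qquad \ddot q_j=-q_j^3+(\Delta q)_j ,
$$
where $(\Delta q)_j=q_{j+1}-2q_j+q_{j-1}$.

Hoover and Aoki [1] studied the periodic orbits with $q_{j+1}=\pm q_j$ and measured positive Lyapunov exponents on some of them. They also followed the dependence of the chaos on $N$ and on the energy $E$. Aoki [2] listed the synchronous orbits which continue normal modes, and computed their spectra. These come from six repeating patterns, so any one energy surface holds only a bounded number of them. Later simulations of very short chains showed unequal kinetic temperatures and coexisting chaotic seas [3,4]. For the related lattice with an added harmonic tether, Christov proved two-body nonintegrability and the existence of low-energy tori [5].

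Simulations have long indicated that the entropy of anharmonic chains is proportional to $N$ [6]. Extensive chaos has been proved for coupled maps [7] and, by Turaev and Zelik, for the dissipative Ginzburg–Landau equation [8]. A Hamiltonian chain presents a further difficulty. However weakly its chaotic cells are coupled, they can exchange energy for an infinite time, and so can drift out of their chaotic range. We know of no earlier proof of extensive entropy for the φ⁴ chain.

Recall that the topological entropy $h(N,E)$ is the exponential growth rate of the number of trajectories on $\mathcal H=E$ which can be distinguished during a time $t$, in the limit of fine resolution.

**Theorem.** *There are absolute positive constants $e_0,t_0,c,C$ such that the following hold for every $N\ge4$ and every $E\ge e_0N$.*

*(i) For each $t\ge t_0$ there are at least $e^{cNt}$ distinct periodic orbits of energy $E$ and period at most $t$, each having at least $\lfloor N/4\rfloor$ Lyapunov exponents larger than $c$.*

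*(ii) $cN\le h(N,E)\le CN$.*

*(iii) The energy surface contains a compact invariant set of entropy at least $cN$ on which $\langle p_{4i+1}^2\rangle\ge80\,\langle p_{4i+2}^2\rangle$ for $0\le i<\lfloor N/4\rfloor$. The averages can be taken along any trajectory in the set, over any time interval of length at least one.*

Several ingredients are borrowed. Resonant triplets have been identified as the source of chaos in weakly coupled chains [9]. Our triplets behave as slowly pulsating pendula, a known source of symbolic dynamics [10]. Minimization of an action with a prescribed itinerary goes back to Mather and Bessi [11]. It has been used to obtain positive entropy in low dimension, and energy transfer in a designed pendulum lattice [12].

The new step is to *reward* an itinerary rather than impose it, using a score which tolerates insertions and deletions. A local change of a path then loses only a little score. As a result, minimality confines the energy of every particle for all time, uniformly in $N$.

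Section II sets up the minimization. Section III proves the theorem, and Section IV discusses what remains open.

## II. A Resonant Arrangement of the Chain

We choose, in this order, a small absolute constant $\epsilon$, a large odd integer $n$, a cutoff $D$, and finally a large frequency $R$ and word length $\ell$. We put $b=\epsilon^{-1/3}$.

Constants $C$ are absolute, while $C_n$ can depend on $\epsilon$ and $n$. Constants in $O(1/R)$ can also depend on $D$. The symbol $o(1)$ means a quantity which, for fixed $\epsilon$, can be made arbitrarily small by taking $n$ large and then $R$ and $\ell$ large. All estimates are uniform in $N$.

### A. Action-Angle Variables and the Choice of Frequencies

The equation $f_{\theta\theta}+f^3=0$ has an even solution of minimal period $2\pi$, a Jacobi cosine of modulus $1/\sqrt2$. Its standard Fourier series is
$$
f(\theta)=\sum_{k=1,3,5,\dots}f_k\cos k\theta,\qquad f_k=\frac{2\sqrt2}{\cosh(k\pi/2)} .
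$$
Let $\kappa=f^4+2f_\theta^2$, a constant. The formulas
$$
q=\omega f(\theta),\qquad p=\omega^2f_\theta(\theta),\qquad I=\kappa\omega^3/3
$$
define action-angle variables $(I,\theta)$ for a quartic oscillator of frequency $\omega$ and energy $\kappa\omega^4/4$.

Let $B=\lfloor N/4\rfloor\ge N/7$. For $0\le i<B$, sites $4i+1,\,4i+2,\,4i+3$ form a *triplet*, and we label them $+,0,-$. Every other site is a *spacer*. A *cell* is a triplet or a spacer.

In a triplet put $a_\pm=n$ and $a_0=1$. For a spacer put $a_j=2$ if $j$ is even and $a_j=4$ if $j$ is odd. Define
$$
m_j=\kappa a_j^2,\qquad \mu=nf_1f_n,\qquad M=n^4+\tfrac12,\qquad \nu^2=\frac{\mu M}{\kappa n^2}.
$$
The nominal frequencies are $\omega_\pm=nR\pm\epsilon\nu$, and $\omega_j=a_jR$ at all other sites.

Write $I_j=\kappa\omega_j^3/3+R^2J_j$ and $E_0=\sum\kappa\omega_j^4/4$. The motion of $(J,\theta)$ is generated by $G=(\mathcal H-E_0)/R^2$. Taylor expansion gives
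$$
G=\sum_j\Big[\omega_jJ_j+\frac{J_j^2}{2m_j}+G_j\Big]+V,\qquad
V=\sum_j\big[a_j^2f(\theta_j)^2-a_ja_{j+1}f(\theta_j)f(\theta_{j+1})\big].
$$
Here $G_j$ involves only sites $j$ and $j+1$. For bounded $J$ it is $O(1/R)$, along with its first two derivatives. Multiply $G_j$ by a smooth compactly supported cutoff in $(J_j,J_{j+1})$, equal to one when both are at most $D$ in size. We will check that our orbits never reach the cutoff.

For large $R$ the modified $G$ is uniformly convex in $J$. Its Lagrangian is
$$
L=\sum_j\tfrac12m_j\dot u_j^2-V+L_1,\qquad u_j=\theta_j-\omega_jt .
$$
The identities $\partial L/\partial\dot\theta_j=J_j$ and $\partial L/\partial\theta_j=-\partial G/\partial\theta_j$, and the bound on $\sum G_j$, give
$$
\partial L_1/\partial\theta_j=O(1/R),\qquad \partial L_1/\partial\dot\theta_j=O(1/R),\qquad L_1=O(N/R). \tag{1}
$$

We seek orbits with $G=g$, where
$$
g=\langle f^2\rangle\sum_ja_j^2+\mu B\Big(\frac2\pi+\beta\Big),\qquad \beta=\frac{\epsilon}{80\pi}.
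$$
Their energy $E_0+R^2g$ is continuous in $R$, tends to infinity, and is at most $C_nNR^4$. Every $E\ge e_0N$ is therefore obtained from a sufficiently large $R$, with $e_0$ independent of $N$.

### B. The Averaged Lagrangian

From now on $s=\nu t$, and a prime on a path means $d/ds$. Let $\bar V$ retain those Fourier terms $e^{i(k\theta_j+l\theta_{j+1})}$ of $V$ for which $ka_j+la_{j+1}=0$.

Any other term has the fast factor $e^{i(ka_j+la_{j+1})Rt}$. Integrate by parts against this factor and sum the exponentially decreasing coefficients. Each site or bond term of $V-\bar V$ then has an integral over an interval $\mathcal I$ bounded by
$$
\frac{C_n}{R}\Big(1+|\mathcal I|+\int_{\mathcal I}(|u_j'|+|u_{j+1}'|)\,ds\Big). \tag{2}
$$
The same holds for its second derivatives in the angles.

Because $f$ has only odd harmonics, a bond survives in $\bar V$ only if $a_j$ and $a_{j+1}$ contain the same power of two. Thus no bond touching a spacer survives.

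Within a triplet use the coordinates
$$
x=\pi+n\theta_0-\frac{\theta_++\theta_-}{2},\qquad
\psi=\frac{\theta_+-\theta_-}{2},\qquad
Y=\frac{nu_0+n^4(u_++u_-)}{2M}.
$$
The pair $(x,\psi)$ is defined modulo the lattice
$$
\Lambda=\{(k\pi,l\pi):k\equiv l \bmod 2\}.
$$
The configurations with given $(x,\psi)$ modulo $\Lambda$ form one circle, around which $Y$ changes by $2\pi n$.

The two bonds of the triplet contribute $\mu W$ to $\bar V$, where
$$
W=\sum_{k=1,3,\dots}\frac{f_kf_{nk}}{f_1f_n}\cos kx\cos k\psi=\cos x\cos\psi+o(1)\quad\text{in }C^2 .
$$
Put $\mathcal L=(L+g)/\mu$. Dropping $L_1$ and $V-\bar V$, and separating each triplet's center of mass $Y$, turns $\mathcal L$ into
$$
\bar{\mathcal L}=\sum_{\rm triplets}\Big[\mathcal A+\frac{M^2}{n^4}Y'^2+\frac2\pi+\beta\Big]+\sum_{\rm spacers}\frac{m_j\nu^2}{2\mu}u_j'^2,
$$
$$
\mathcal A=\tfrac12x'^2+M(\psi'-\epsilon)^2-W(x,\psi). \tag{3}
$$

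Formula (3) displays the mechanism. The massive coordinate $\psi$ advances at nearly the rate $\epsilon$. The action favors $\cos x=\operatorname{sign}\cos\psi$. Each time $\cos\psi$ changes sign, $x$ should move by $\pi$, and it can do so in either direction.

### C. Definition of the Score

Assign to each triplet an arbitrary word of $\ell$ letters $\pm1$. Consider an $H^1$ loop $\theta(s)$ in the $N$-torus, with period $T$, and lift $(x,\psi)$ to the plane. A *match* for a letter $\sigma$ is a time interval $[s,\hat s]$ with
$$
\psi(s)\in\pi\mathbb Z,\qquad \psi(\hat s)=\psi(s)+\pi,\qquad \sigma\,[x(\hat s)-x(s)]\ge0 .
$$
A triplet's score is the length of the longest subsequence of its word which can be matched, in order, by intervals with disjoint interiors lying within one period. Let $Z\le B\ell$ be the total score.

The conditions for a match are closed, so $Z$ is upper semicontinuous under uniform convergence. It is unchanged by rescaling time.

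Suppose one triplet's path is altered during an interval $\mathcal I$. Only matches overlapping $\mathcal I$ can be lost, and at most two of these are not contained in $\mathcal I$. Hence, with $\psi$ the original path,
$$
\text{loss of score}\le2+\frac1\pi\int_{\mathcal I}|\psi'|\,ds. \tag{4}
$$

With $T_0=\pi\ell/\epsilon$, minimize
$$
S=\int_0^T\mathcal L\,ds-\frac{Z}{40}
$$
over all periods $T\in[T_0/2,2T_0]$ and all loops, in all homotopy classes. The action is coercive and weakly lower semicontinuous in $H^1$, so a minimizer exists. Everything below concerns such a minimizer and is uniform in the words.

## III. Analytical Results

### A. Local Behavior of the Minimizing Loops

**Lemma 1.** *At every site, $\int u_j'^2\,ds\le C_n$ over every unit interval.*

*Proof.* On that interval, replace the $u_j$ of one cell by linear functions whose increments lie in $[-\pi,\pi]$ and agree with the old ones modulo $2\pi$. This is an admissible loop. The potential terms involving the cell are bounded. By (1), (4), and minimality,
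$$
\sum_{\rm cell}\int u_j'^2\le C_n+C_n\sum_{\rm cell}\int|u_j'| .
$$
This gives the bound. The constant is independent of $D$ once $R$ is large. ∎

**Lemma 2.** *Let $|\mathcal I|\le\sqrt M$. Let $(\tilde x,\tilde\psi)$ be a path on $\mathcal I$ with the same endpoints as $(x,\psi)$ modulo $\Lambda$, and with derivative bounded by $C_n$ in $L^2$. If substituting it lowers the score by at most $d$, then*
$$
\int_{\mathcal I}\mathcal A(x,\psi)\le\int_{\mathcal I}\mathcal A(\tilde x,\tilde\psi)+\frac d{40}+o(1).
$$

*Proof.* Enclose $\mathcal I$ in an interval of length $\tau$. Make the substitution on $\mathcal I$, and keep $(x,\psi)$ unchanged modulo $\Lambda$ elsewhere. On the longer interval take $Y$ linear, with an increment of size at most $2\pi n$ chosen so that all three angles rejoin the old loop.

The score does not involve $Y$, and the $Y$ term of $\bar{\mathcal L}$ increases by at most $C_n/\tau$. By (1), (2), and Lemma 1, the changes in $\int\mathcal L$ and $\int\bar{\mathcal L}$ agree to $O(1/R)$ for fixed $\tau$. Choose $\tau$ large, and then $R$ and $\ell$. ∎

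Apply Lemma 2 with $|\mathcal I|=\sqrt M$, taking $\tilde x$ and $\tilde\psi-\epsilon s$ linear with increments of size at most $\pi$. With (4) this gives
$$
M\int_{\mathcal I}(\psi'-\epsilon)^2\le C\sqrt M+\int_{\mathcal I}(\psi'-\epsilon)^2 .
$$
The Cauchy–Schwarz inequality now shows that
$$
\psi(\hat s)-\psi(s)=\epsilon(\hat s-s)+o(1)\qquad\text{for }|\hat s-s|\le10/\epsilon. \tag{5}
$$
So $\psi$ passes the levels $k\pi$ in order, and its visits to any one level occur within unit time of each other. Choose times $s_k$, periodically, with $\psi(s_k)=k\pi$. Call the interval $|s-s_k|\le1/(2\epsilon)$ the $k$th *plateau*.

**Lemma 3.** *There is an integer $\xi_k\equiv k\pmod2$ such that $|x-\pi\xi_k|<1$ throughout the $k$th plateau. At some time $c_k$ in this plateau, $|x-\pi\xi_k|\le C\sqrt\epsilon$.*

*Proof.* Translating by $\Lambda$ and in time, take $k=0$ and $s_0=0$. On $\mathcal I=[-\pi/2\epsilon,\pi/2\epsilon]$ we have $W=\cos x\cos\epsilon s+o(1)$.

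Keep $\psi$. Let $\tilde x$ move linearly to the nearest multiple of $2\pi$ during the first $b$ time units, rest there, and rejoin $x$ modulo $2\pi$ during the last $b$. No match lies inside $\mathcal I$, so at most two are lost. Lemma 2 gives, for small $\epsilon$,
$$
\int_{\mathcal I}\big[\tfrac12x'^2+(1-\cos x)\cos\epsilon s\big]\le\frac{\pi^2}{b}+2\epsilon b^2+\frac1{20}+o(1)<\frac1{10}. \tag{6}
$$

Suppose that $x$ is at distance at least 1 from $2\pi\mathbb Z$ at some time in the plateau. If it moves by $1/2$ during the next unit of time, the integral is at least $1/8$. Otherwise the integral is at least $(1-\cos\frac12)\cos(\frac12+\epsilon)>1/10$. Both cases contradict (6).

Finally, the plateau has length $1/\epsilon$, so (6) implies $1-\cos x\le C\epsilon$ somewhere on it. ∎

We call the sequence $z_k=\operatorname{sign}(\xi_{k+1}-\xi_k)\in\{\pm1\}$ the triplet's *itinerary*. By Lemma 3, an interval running from level $k\pi$ to level $(k+1)\pi$ matches the letter $z_k$ and no other.

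### B. The Minimizing Loops Are Trajectories of Energy $E$

Consider a trial loop of period $T_0$ with $\psi=\epsilon s$. Let $x$ start at zero and rest at multiples of $\pi$. At each zero of $\cos\psi$, let it move linearly by $\pm\pi$, as the word directs, during a centered interval of length $b$. Close the loop with linear $Y$ and linear spacer variables having bounded increments.

Its score is $B\ell$. The mean of $|\cos\psi|$ is $2/\pi$, and each move adds at most $\pi^2/2b+\epsilon b^2/2<6/b$ to the action. By (1) and (2),
$$
S\le B\big[T_0(\beta+o(1))+6\ell/b\big]-B\ell/40 .
$$

Along the minimizer, (5) shows that the mean of $|\cos\psi|$ is $2/\pi+o(1)$. By (1), (2), and Lemma 1,
$$
S\ge BT(\beta-o(1))-Z/40 .
$$
Since $\beta T_0=\ell/80$, the two bounds imply
$$
\frac{Z}{B\ell}\ge\frac12\Big(1+\frac T{T_0}\Big)-\frac{240}{b}-o(1).
$$
By (5), each $\psi$ passes $\ell(T/T_0+o(1))$ levels per period. Thus also
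$$
\frac Z{B\ell}\le\min\Big(1,\ \frac T{T_0}+o(1)\Big).
$$
For small $\epsilon$ we conclude that
$$
|T/T_0-1|\le0.005,\qquad Z\ge0.99\,B\ell, \tag{7}
$$
and that each itinerary has at most $1.01\ell$ letters per period.

Now perturb the loop slightly in the uniform norm. By (5), the new $\psi$ crosses $k\pi$ within unit time of $s_k$. By Lemma 3, these crossings reproduce every old match. The score therefore cannot fall, and the minimizer locally minimizes the action alone.

It follows that the loop solves the Euler–Lagrange equations. By (7) its period is interior to the allowed range. Stationarity under time rescaling gives $\int(g-G)\,ds=0$, and so $G=g$.

Hamilton's equations give $J_j=m_j\nu u_j'+O(1/R)$ and $|J_j'|\le C_n$. With Lemma 1, $|J_j|\le C_n$ at all times. Choose $D$ larger than this constant. The loop is then an exact periodic orbit of the φ⁴ chain, with energy $E$.

### C. The Lyapunov Exponents

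Small displacements of $x$ approximately obey $\zeta''=U\zeta$, where $U=\cos x\cos\psi$. We must show that the moves between plateaus cannot undo the expansion gained on them. Write $U_\pm=\max(\pm U,0)$.

**Lemma 4.** *For sufficiently small $\epsilon$ and every $k$,*
$$
\int_{c_k}^{c_{k+1}}(|\cos\psi|-U)\le\frac7b,\qquad \int_{c_k}^{c_{k+1}}U_-\le\frac1{80b}.
$$

*Proof.* First consider the limiting functional
$$
\mathcal F(\chi)=\int_{\mathbb R}\big[\tfrac12\chi_r^2+|r|+r\cos\chi\big]\,dr .
$$
Its integrand is nonnegative. A linear passage from $0$ to $\pi$ over $[-\frac12,\frac12]$ shows that its infimum $\mathcal F_0$ is less than 6.

The infimum is approached by profiles equal to $0$ far to the left and to $\pi$ far to the right. To see this, replace $\chi$ by $\arccos\cos\chi$. Then join it to these values over unit intervals, starting from distant points where $|r|+r\cos\chi$ is small.

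We claim that every minimizer has $r\cos\chi\le0$. Put $\chi_1=\chi$ and $\chi_2(r)=\pi-\chi(-r)$, which is also a minimizer. Define $\bar\chi\in[0,\pi]$ and $d$ by
$$
\cos\bar\chi=\tfrac12(\cos\chi_1+\cos\chi_2),\qquad d=\tfrac12(\cos\chi_1-\cos\chi_2).
$$
Since $\sin^2\bar\chi=\frac12(\sin^2\chi_1+\sin^2\chi_2)+d^2$, the Cauchy–Schwarz inequality gives
$$
\bar\chi_r^2\le\tfrac12(\chi_{1,r}^2+\chi_{2,r}^2)(1-d^2).
$$
The other terms of $\mathcal F$ are affine in $\cos\chi$. Minimality therefore forces $d\,d_r=0$ almost everywhere, so $d^2$ is constant. Finiteness of $\mathcal F$ makes that constant zero. In particular $\cos\chi(0)=d(0)=0$.

We can now replace $\cos\chi$ by the continuous function $-\operatorname{sign}(r)|\cos\chi|$. This preserves the kinetic term and lowers $\mathcal F$ unless $r\cos\chi\le0$. The claim follows.

Return to the orbit, and translate so that $k=\xi_k=0$. Choose $s_*$ with $\psi(s_*)=\pi/2$, and set $r=(s-s_*)/b$. Define
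$$
\mathcal E=b\int_{c_0}^{c_1}\big[\tfrac12x'^2+|\cos\psi|-U\big]ds .
$$
Take any sequence of orbits and triplets with $\epsilon\to0$, choosing the other parameters so that the $o(1)$ errors are below $\epsilon^2$.

Compare $x$ with a path which reaches zero in unit time, follows a fixed nearly minimizing profile to $z_0\pi$, and rejoins $x$ modulo $2\pi$ in the last unit of time. By Lemma 3 the two joins cost $O(\epsilon)$. The itinerary is preserved, so no score is lost. Lemma 2 gives $\limsup\mathcal E\le\mathcal F_0<6$, which proves the first inequality.

The $r$ intervals exhaust the line, and $b^2\cos\psi\to-r$ locally uniformly. A subsequence of the paths $x$ converges modulo $2\pi$, locally uniformly and weakly in $H^1_{\rm loc}$, to a profile $\chi$ with $\mathcal F(\chi)\le\mathcal F_0$.

So $\chi$ is a minimizer, and $\mathcal E\to\mathcal F(\chi)$. Consequently the contribution to $\mathcal E$ from $|r|>r_0$ is asymptotically small when $r_0$ is large. This controls $b\int U_-\,ds$ there, since $U_-\le|\cos\psi|-U$. On $|r|\le r_0$ we have $b^2U\to-r\cos\chi\ge0$. Hence $b\int U_-\,ds\to0$, which proves the second inequality. ∎

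On any interval of length $10b$ we have $\int|\cos\psi|\ge20/b$, by (5). Such an interval meets at most two of the intervals in Lemma 4. On it, therefore,
$$
\int U_+\ge\frac1b,\qquad \int U_-\le\frac1{40b}.
$$
For any function $\zeta$ on this interval,
$$
\sup\zeta^2\le2\inf\zeta^2+20b\int\zeta'^2\le20b\int(\zeta'^2+U_+\zeta^2).
$$
Subtract the $U_-$ term and add over a partition of the line. For compactly supported $\zeta$ we find
$$
\int(\zeta'^2+U\zeta^2)\ge\alpha^2\int\zeta^2,\qquad \alpha=\frac1{20b}.
$$
By Sturm theory, $\varphi''=(U-\alpha^2)\varphi$ has a positive solution on the whole line. Its logarithmic derivative $\gamma$ satisfies $\gamma'=U-\alpha^2-\gamma^2\le1-\gamma^2$. Since $\gamma$ exists for all times, $|\gamma|\le1$.

Now linearize Hamilton's equations for the whole chain. The coefficient matrices are banded, so entrywise bounds give operator-norm bounds independent of $N$. By (2), the integral of the Hessian of $V-\bar V$ is $O(1/R)$ over times up to one. Integration by parts and Gronwall's inequality show that dropping this Hessian and the $G_j$ changes each unit-time propagator by $O(1/R)$.

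The remaining equations, with coefficients evaluated on the true orbit, are
$$
\delta x''=-W_{xx}\delta x-W_{x\psi}\delta\psi,\qquad
2M\delta\psi''=-W_{x\psi}\delta x-W_{\psi\psi}\delta\psi,
$$
together with $\delta Y''=0$ and, for spacers, $\delta\theta_j''=0$.

Put $\zeta=\delta x$, and let $y$ range over the variables $\sqrt M\,\delta\psi$, $\delta Y$, and the spacer $\delta\theta_j$. Let $X$ collect all these coordinates and their velocities. The couplings between $\zeta$ and $y$ are $O(M^{-1/2})$. The true unit-time propagators are therefore within $o(1)$ of those of
$$
\zeta''=U\zeta,\qquad y''=0. \tag{8}
$$

With $\eta=\zeta'-\gamma\zeta$, define
$$
Q=\sum_{\rm triplets}\zeta\eta-\sum_y\big(y'^2+\tfrac14\alpha^2y^2\big).
$$
Under (8), $(\zeta\eta)'=\eta^2+\alpha^2\zeta^2$, and
$$
Q'-\alpha Q\ge\frac12\sum(\eta^2+\alpha^2\zeta^2)+\frac\alpha2\sum\big(y'^2+\tfrac14\alpha^2y^2\big).
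$$
It follows that $Q(s+1)\ge e^\alpha Q(s)+c_\alpha|X(s)|^2$, with $c_\alpha>0$ depending only on $\alpha$. This margin absorbs the $o(1)$ error, so the true tangent flow satisfies $Q(s+1)\ge e^\alpha Q(s)$.

The form $Q$ is positive on a $B$-dimensional subspace. Every nonzero vector in that subspace grows at least as fast as $e^{\alpha s/2}$. The orbit thus has at least $B$ Lyapunov exponents no smaller than $\nu\alpha/2$ in the original time.

### D. Counting the Orbits

There are $2^{B\ell}$ choices of words. Select a minimizer for each, and fix one starting point on each geometrically distinct orbit. Call two choices *close* if their angles differ by less than $\epsilon/(4n+4)$ at every site for $0\le s\le3T_0$. Suitable lifts of their $x$ and $\psi$ then differ by less than $\epsilon/4$. By (5) and Lemma 3, their integers $\xi_k$ agree at all crossings in $[2,3T_0-2]$.

Fix one choice, and count those close to it. For each triplet of a close choice, shift the matches by whole periods so that the first begins in $[2,2+T]$. The matched letters then form a subsequence of $\lfloor1.01\ell\rfloor$ consecutive letters of the fixed itinerary. There are at most $2\ell$ possible starting places for this stretch.

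Concatenate the $B$ stretches. By (7), the concatenated words result from at most $0.02B\ell$ deletions followed by at most $0.01B\ell$ insertions. Using $\sum_{i\le k}\binom mi\le(em/k)^k$, the number of close choices is at most
$$
(2\ell)^B\Big(\frac{1.01e}{0.02}\Big)^{0.02B\ell}\Big(\frac{2e}{0.01}\Big)^{0.01B\ell}\le(2\ell)^Be^{0.17B\ell}\le2^{B\ell/2}
$$
for large $\ell$.

There are consequently at least $2^{B\ell/2}$ choices, no two of which are close. Their orbits are distinct, and their periods in the original time are below $2\pi\ell/\epsilon\nu$. Taking $\ell=\lfloor\epsilon\nu t/2\pi\rfloor$ and using Section III.C proves (i).

These orbits can be distinguished within time $3T_0/\nu$ at a resolution independent of $\ell$. They all lie in the compact invariant set $\mathcal K$ of energy-$E$ trajectories with $\max_j|J_j|\le D$ for all time. Letting $\ell\to\infty$,
$$
h(N,E)\ge h(\mathcal K)\ge\frac{\epsilon\nu\ln2}{6\pi}\Big\lfloor\frac N4\Big\rfloor .
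$$
This is the lower bound in (ii).

### E. An Upper Bound Independent of the Energy

We now consider an arbitrary trajectory, in the original variables. Define
$$
\Sigma=\sqrt{64+q^4},\qquad \rho^4=\Sigma^2+2v^2,\qquad \Phi(q,v)=-\frac1{\sqrt2}\arctan\frac{\sqrt2\,v}{\Sigma}.
$$
Then $\Phi_v=-\Sigma/\rho^4$ and $\Phi_q=2q^3v/(\Sigma\rho^4)$. Thus $\Phi$ and $\Phi_q$ are bounded, and
$$
|\Phi_v|\le1/8,\qquad v\Phi_q-q^3\Phi_v=q^3/\Sigma .
$$

The operator $\Delta$ has norm at most 4 in the maximum norm. By contraction, $p=v+\Delta\Phi(q,v)$ defines the $v_j$ smoothly. Put $F=\Delta\Phi$ and $w=\dot v+q^3$. The equations of motion become
$$
\dot q=v+F,\qquad w=\Delta\big(q-q^3/\Sigma-\Phi_qF-\Phi_vw\big).
$$
Since $q-q^3/\Sigma$ is bounded, $|F_j|+|w_j|\le C$.

For a tangent vector define, site by site,
$$
A_1=q^3\delta q+v\,\delta p,\qquad A_2=2v\,\delta q-q\,\delta p,\qquad
\mathcal N=\rho^{-2}\,|(A_1,A_2,\delta q,\delta p)| .
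$$
The identities
$$
\rho^4\delta q=64\,\delta q+qA_1+vA_2,\qquad \rho^4\delta p=64\,\delta p+2vA_1-q^3A_2
$$
give $|\delta q|\le C\mathcal N$ and $|\delta p|\le C\rho\mathcal N$. The tangent equations $\delta\dot q=\delta p$ and $\delta\dot p=-3q^2\delta q+\Delta\delta q$ give
$$
\dot A_1=3q^2F\delta q+w\,\delta p+v\Delta\delta q,\qquad
\dot A_2=A_1+2w\,\delta q-F\delta p-q\Delta\delta q .
$$
At site $j$ all four derivatives are bounded by $C\rho_j^2\max_k\mathcal N_k$. Also
$$
|d\rho^4/dt|=|4q^3F+4vw|\le C\rho^4 .
$$
Hence $\max_j\mathcal N_j$ grows no faster than $e^{Ct}$.

On a compact energy surface this norm is equivalent to the Euclidean one, so every Lyapunov exponent is at most $C$. Ruelle's inequality bounds the entropy of an invariant measure by the mean sum of its positive exponents. The topological entropy is the supremum of these entropies [13]. Therefore $h(N,E)\le CN$, completing (ii).

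### F. Kinetic Temperatures and the Infinite Chain

On $\mathcal K$, both the instantaneous frequency $\omega(I_j)$ and $\dot\theta_j$ equal $a_jR\,[1+O(1/R)]$. The virial identity $\langle f_\theta^2\rangle=\langle f^4\rangle$ gives $\langle f_\theta^2\rangle=\kappa/3$. Over any time interval of length at least one,
$$
\langle p_j^2\rangle=\tfrac13\kappa(a_jR)^4\,[1+O(1/R)] .
$$
The outer and middle particles of a triplet thus have a temperature ratio $n^4[1+O(1/R)]\ge80$. This proves (iii).

For fixed $R$ and $N=4B$, our orbits extend periodically to solutions of the infinite chain with uniformly bounded particle energies. Section III.D supplies $e^{cNt}$ of them which can be distinguished in a space-time box of sides $N$ and $t$. The resolution is independent of both sides. So these bounded solutions have positive topological entropy per site and per unit time.

## IV. Conclusions and Recommendations

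Above a fixed energy per particle, the φ⁴ ring has exponentially many unstable periodic orbits on every energy surface, and its topological entropy is of exact order $N$. The simulations in [1] suggest that the chaotic fraction of phase space shrinks at high energy. The theorem shows that the topological entropy per particle nevertheless stays bounded away from zero.

Hoover and Aoki asked when the kinetic temperatures of all the particles must agree. Part (iii) shows that chaos is not sufficient, even when it is extensive and the ring is homogeneous. We have not shown that $\mathcal K$ has positive microcanonical measure. The theorem therefore leaves open their conjecture about a unique chaotic sea of positive volume, and it implies no violation of the Second Law.

We have not evaluated the constants, and the proof does not cover low energies or $N<4$. Natural next problems are extensive entropy at every positive energy per particle, and the existence of the limit of $h(N,E)/N$.

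## References

[1] W. G. Hoover and K. Aoki, "Order and Chaos in the One-Dimensional φ⁴ Model: N-Dependence and the Second Law of Thermodynamics", arXiv:1605.07721.

[2] K. Aoki, "Stable and Unstable Periodic Orbits in the One Dimensional Lattice φ⁴ Theory", Physical Review E **94**, 042209 (2016).

[3] K. Aoki, "Symmetry, Chaos and Temperature in the One-Dimensional Lattice φ⁴ Theory", arXiv:1801.02865.

[4] W. G. Hoover and C. G. Hoover, "The φ⁴ Model, Chaos, Thermodynamics, and the 2018 SNOOK Prizes in Computational Statistical Mechanics", arXiv:1806.03797.

[5] O. Christov, arXiv:1710.04136 and arXiv:1902.03903.

[6] R. Livi, A. Politi, and S. Ruffo, Journal of Physics A **19**, 2033 (1986).

[7] L. A. Bunimovich and Ya. G. Sinai, Nonlinearity **1**, 491 (1988).

[8] D. Turaev and S. Zelik, "Analytical Proof of Space-Time Chaos in Ginzburg-Landau Equations", arXiv:1002.3406.

[9] D. M. Basko, Annals of Physics **326**, 1577 (2011); M. Mulansky, K. Ahnert, A. Pikovsky, and D. L. Shepelyansky, arXiv:1103.2634.

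[10] Y. Elskens and D. F. Escande, Nonlinearity **4**, 615 (1991); S. Bolotin and D. Treschev, "Anti-Integrable Limit", arXiv:1601.06093.

[11] J. N. Mather, Annales de l'Institut Fourier **43**, 1349 (1993); U. Bessi, Nonlinear Analysis **26**, 1115 (1996).

[12] S. Slijepčević, arXiv:1606.02110; V. Kaloshin, M. Levi, and M. Saprykina, "Arnold Diffusion in a Pendulum Lattice", arXiv:1104.0580.

[13] D. Ruelle, Boletim da Sociedade Brasileira de Matemática **9**, 83 (1978); P. Walters, *An Introduction to Ergodic Theory* (Springer, 1982), Chapter 8.
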